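\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal C}
\newcommand{\me}{\mathcal E}
\newcommand{\mq}{\mathcal Q}
\newcommand{\md}{\mathcal D}
\newcommand{\mf}{\mathcal F}
\newcommand{\mb}{\mathcal B}
\newcommand{\mt}{\mathcal T}
\newcommand{\mh}{\mathcal H}
\newcommand{\So}{\mathcal S_0}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfI}{\mathsf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\hs}[1]{\|#1\|_{\dot H^s}}
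\newcommand{\tr}[1]{[#1]_{\mathrm{tr}}}
\newcommand{\cu}[1]{[#1]_{\mathrm{cube}}}
\DeclareMathOperator{\supp}{supp}

\title[Modulated energy estimates under optimal conditions]{Modulated energy estimates for singular kernels: necessary and sufficient conditions on the velocity field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine all velocity fields $u$ for which the two-sided modulated interaction energy estimate holds with the kernel $K(x)=|x|^{-\alpha}$, $\alpha\in(0,d)$, and we find its best constant up to factors depending on $d$ and $\alpha$. For $\alpha\ge d-2$ the condition is that the symmetric gradient of $u$ is bounded. For $\alpha<d-2$ one must add a trace inequality for $(-\Delta)^{(d-\alpha)/4}u$, which can be tested on cubes and depends on the direction of this field. We also prove the estimate for $N$ point charges with the optimal error $N^{\alpha/d-1}$ under the regularity that was known to suffice for densities, and we find the exact range of Morrey conditions giving this error. As an application, we quantify the mean-field and small inertia limit towards any bounded solution of the aggregation equation with $\alpha<d-2$.
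\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the regularity that a velocity field must have in the modulated energy method for the kernel
\[
K(x)=|x|^{-\alpha},\qquad x\in\R^d,\quad \alpha\in(0,d).
\]
We write $s:=(d-\alpha)/2$ and $\Lambda:=(-\Delta)^{1/2}$, so that $K\star f=c_K\Lambda^{-2s}f$ with $c_K>0$. The Coulomb case is $s=1$, and $\alpha<d-2$ means $s>1$. Set
\[
\me(f):=\intr f\,K\star f\,dx,\qquad \mq_u(f):=\intr f\,u\cdot\nabla K\star f\,dx .
\]
If densities $\rho$ and $\bar\rho$ are transported by $u$ and $\bar u$, then formally
\[
\frac12\frac d{dt}\me(\rho-\bar\rho)=\intr\bar\rho(u-\bar u)\cdot\nabla K\star(\rho-\bar\rho)\,dx+\mq_u(\rho-\bar\rho).
\]
The method therefore depends on the best constant $\mc(u)\in[0,\infty]$ in
\begin{equation}\label{ess}
|\mq_u(f)|\le \mc(u)\,\me(f)\qquad\text{for all } f\in C_c^\infty(\R^d)\text{ with }\intr f\,dx=0 .
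\end{equation}
The main theorem of Choi and Jung \cite[Theorem 1.1]{CJ} bounds $\mq_u$ by $\me$ when $\nabla u\in L^\infty$ and, if $s>1$, also $\nabla^{\lceil s\rceil}u\in L^{d/(\lceil s\rceil-1)}$. The best bound known to us is that of Nguyen, Rosenzweig and Serfaty \cite[Proposition 3.1]{NRS},
\begin{equation}\label{nrs}
\mc(u)\lesssim\|\nabla u\|_{L^\infty}+\one_{s>1}\|\Lambda^su\|_{L^{d/(s-1)}} .
\end{equation}
Here and below, the constants in $\lesssim$ and $\simeq$ depend only on $d$ and $\alpha$, and on the exponent $p$ when one appears.

Our aim is to compute $\mc(u)$ for every $u$. Let $Du:=\frac12(\nabla u+\nabla u^{T})$. For $s>1$ and $w\in L^2_{loc}(\R^d;\R^d)$, let $\tr w$ and $\cu w$ be the best constants in
\begin{align}
\|w\cdot\nabla g\|_{L^2}&\le\tr w\,\hs g&&\text{for all }g\in C_c^\infty(\R^d),\label{def_tr}\\
\big\|\nabla\cdot\big(\one_Q\,(w\cdot e)\,w\big)\big\|_{\dot H^{-s}}&\le\cu w\,\|w\cdot e\|_{L^2(Q)}&&\text{for all cubes $Q$ and all }e\in\R^d.\label{def_cu}
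\end{align}

\begin{theorem}\label{thm_main}
Let $d\ge1$, $\alpha\in(0,d)$ and $u\in L^1_{loc}(\R^d;\R^d)$.
\begin{enumerate}
\item[(i)] If $\alpha\ge d-2$, then $\mc(u)\simeq\|Du\|_{L^\infty}$.
\item[(ii)] If $\alpha<d-2$, then
\[
\mc(u)\simeq\|Du\|_{L^\infty}+\tr{\Lambda^su}\simeq\|Du\|_{L^\infty}+\cu{\Lambda^su}.
\]
\end{enumerate}
In {\rm(ii)}, the last two expressions are understood to be infinite unless $Du\in L^\infty$ and $\Lambda^su\in L^2_{loc}$.
\end{theorem}

When $s>1$ and $Du$ is bounded, $\Lambda^su$ is a well-defined tempered distribution; see Section \ref{sec:sub}. Together with Theorem \ref{thm_main}, the next statement extends the estimate of \cite{CJ} to all fields satisfying \eqref{ess}.

\begin{theorem}\label{thm_dyn}
Let $\rho,\bar\rho\in C([0,T];L^1(\R^d))$ be nonnegative distributional solutions of $\pa_t\rho+\nabla\cdot(\rho u)=0$ and $\pa_t\bar\rho+\nabla\cdot(\bar\rho\bar u)=0$. Assume that $\me(\rho)$ and $\me(\bar\rho)$ are bounded on $[0,T]$, that $\rho u,\ \bar\rho\bar u,\ \bar\rho u\in L^1(\R^d\times(0,T))$, and that $\int_0^T\mc(u)\,dt<\infty$. Then, for $0\le t_1\le t_2\le T$,
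\[
\left|\frac12\me(\rho-\bar\rho)\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\intr\bar\rho(u-\bar u)\cdot\nabla K\star(\rho-\bar\rho)\,dxdt\right|\le\int_{t_1}^{t_2}\mc(u)\,\me(\rho-\bar\rho)\,dt .
\]
The integral on the left is defined by replacing $K$ with $(|x|^2+\delta^2)^{-\alpha/2}$ and letting $\delta\to0$; this limit exists.
\end{theorem}

\begin{remark}\label{rmk_morrey}
For $s>1$ and $1\le p\le d/(s-1)$, consider the Morrey norms
\[
M_p(w):=\sup_{x\in\R^d,\,r>0}r^{s-1}\Big(r^{-d}\int_{B(x,r)}|w|^p\,dy\Big)^{1/p}.
\]
The Fefferman--Phong inequality \cite{Fef,SW} states that
\begin{equation}\label{FP}
\|V\varphi\|_{L^2}\lesssim M_p(V)\|\varphi\|_{\dot H^{s-1}}\qquad\text{if }2<p\le d/(s-1).
\end{equation}
For such $p$, Theorem \ref{thm_main} and Lemma \ref{lem_morrey} give
\begin{equation}\label{sandwich}
\|Du\|_{L^\infty}+M_2(\Lambda^su)\lesssim\mc(u)\lesssim\|Du\|_{L^\infty}+M_p(\Lambda^su).
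\end{equation}
Thus in \eqref{nrs} one may replace $\nabla u$ by $Du$, and $L^{d/(s-1)}$ by the weak space $L^{d/(s-1),\infty}$. Neither norm in \eqref{nrs} has to be finite. Indeed, let $u(x)=\log|x|\,Jx$ with $J\ne0$ skew-symmetric. Then $Du$ is bounded, and for $s>1$ the field $\Lambda^su$ is smooth off the origin and homogeneous of degree $1-s$. Hence $\mc(u)<\infty$ for every $\alpha$.
\end{remark}

\begin{remark}\label{rmk_dir}
In general no condition on the size of the derivatives of $u$ can characterize \eqref{ess}. Let $\alpha<d-2$ be an integer, write $x=(x',x'')\in\R^{\alpha+2}\times\R^{d-\alpha-2}$, and let $0\ne\phi\in C_c^\infty(\R^{d-\alpha-2})$. We show in Section \ref{ssec_ex} that
\[
\mc\big(\phi(x'')e_1\big)<\infty,\qquad\mc\big(\phi(x'')e_d\big)=\infty .
\]
For these two fields, $|\Lambda^su|$ and all $|\nabla^nu|$ agree pointwise. In particular, for such $\alpha$ the upper bound in \eqref{sandwich} fails at $p=2$, and it is not necessary that $|\Lambda^su|$ be a pointwise multiplier from $\dot H^{s-1}$ to $L^2$.
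\end{remark}

\begin{remark}
The necessity in Theorem \ref{thm_main} concerns the two-sided inequality \eqref{ess}, the form used in \cite{NRS,HRS1,HRS2,RS}. It amounts to the upper bound of \cite{CJ} for both $u$ and $-u$. We do not characterize the fields for which only one of these two upper bounds holds.
\end{remark}

For particle systems one needs \eqref{ess} with Dirac masses. We extend the notation to signed measures by
\begin{equation}\label{sym}
\me(f)=\iint_{x\ne y}K(x-y)\,df(x)df(y),\qquad
\mq_u(f)=\frac12\iint_{x\ne y}(u(x)-u(y))\cdot\nabla K(x-y)\,df(x)df(y).
\end{equation}
Now $\me(f)$ can be negative, and an additive error is unavoidable.

\begin{theorem}\label{thm_pt}
There is $C_0=C_0(d,\alpha)$ with the following property. Let $\rho$ be a bounded probability density, let $\rho_N=\frac1N\sum_{i=1}^N\delta_{x_i}$ with distinct $x_i$, and put $f=\rho_N-\rho$ and $C_\rho=C_0\|\rho\|_{L^\infty}^{\alpha/d}$. Let $u$ be continuous with $Du\in L^\infty$. Then $\me(f)+C_\rho N^{\alpha/d-1}>0$, and:
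\begin{enumerate}
\item[(i)] If $\alpha\ge d-2$, then $|\mq_u(f)|\lesssim\|Du\|_{L^\infty}\big(\me(f)+C_\rho N^{\frac\alpha d-1}\big)$.
\item[(ii)] If $\alpha<d-2$ and $d/s<p\le d/(s-1)$, then
\[
|\mq_u(f)|\lesssim\big(\|Du\|_{L^\infty}+M_p(\Lambda^su)\big)\big(\me(f)+C_\rho N^{\frac\alpha d-1}\big).
\]
For $1\le p\le d/s$ this is false, whatever the constants.
\item[(iii)] If $\alpha<d-2$, then
\[
|\mq_u(f)|\lesssim\mc(u)\big(\me(f)+C_\rho N^{-\frac2{\alpha+2}}\big).
\]
With $o(N^{-\frac2{\alpha+2}})$ in place of $N^{-\frac2{\alpha+2}}$ this is false, whatever the constants.
\end{enumerate}
\end{theorem}

Estimates of this type go back to \cite{Due,LS,Ser}; see the survey \cite{Ros}, and \cite{LR} for other kernels. The error $N^{\alpha/d-1}$ is the smallest possible \cite{HRS1}. Rosenzweig and Serfaty \cite{RS} obtained it for $\alpha\ge d-2$ and Lipschitz $u$. The stress tensor used in these works is symmetric, so the upper bounds in Theorems \ref{thm_main}(i) and \ref{thm_pt}(i) are essentially known. Our contribution lies mainly in the range $\alpha<d-2$.

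In that range, \cite{NRS} has a larger error under the norms in \eqref{nrs}. Hess-Childs, Rosenzweig and Serfaty \cite{HRS1} reach $N^{\alpha/d-1}$, but need $\nabla u\in L^\infty$ and $\Lambda^{a/2}u\in L^{2d/(a-2)}$ for some $a\in(d,d+2)$. The gap between these results is pointed out in \cite[Section 1.3]{HRS2} and \cite[Section 2]{Ros}. The case $p=d/(s-1)$ of Theorem \ref{thm_pt}(ii) closes it. It is also shown in \cite{HRS2} that $L^\infty$ cannot be replaced by BMO in \eqref{nrs}, and that the number of derivatives in the second norm cannot be lowered. Those counterexamples concern whole function spaces, whereas Theorem \ref{thm_main} decides the question for each field.

\subsection{Ideas of the proof}
Consider $s=2$ and $f=\Delta^2g$. Integration by parts gives
\[
c_K^{-1}\mq_u(f)=\intr(\Delta u\cdot\nabla g)\,\Delta g\,dx+\intr\Big(2Du:\nabla^2g-\frac12(\nabla\cdot u)\Delta g\Big)\Delta g\,dx .
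\]
The second integral involves only $Du$. The first is $\sfT(g,g)$, where
\[
\sfT(g,h):=\intr(w\cdot\nabla g)\,\Lambda^sh\,dx,\qquad w=\Lambda^su .
\]
A Littlewood--Paley decomposition yields a similar structure for all $s>1$, and this proves sufficiency.

The difficulty is necessity. Inequality \eqref{ess} controls only the symmetric part of $\sfT$, while \eqref{def_tr} asks for $\sfT$ itself. In a wavelet basis $\sfT$ is nearly triangular, but triangular truncation is not a bounded operation. The symmetric part does control the blocks in which $g$ lives above a family of stopping cubes and $h$ lives below it. For a scalar weight, one would recover $\sfT$ from these blocks by Maz'ya's truncation at dyadic levels \cite{Maz}. That argument discards directions, which matter by Remark \ref{rmk_dir}. We replace it with Lemma \ref{lem_stop}: an $\R^d$-valued function on a tree is controlled, in all directions at once, by its increments along a bounded number of stopping families. The same lemma gives the testing condition \eqref{def_cu}, which is modeled on that of Kerman and Sawyer \cite{KS}.

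For point charges we use the kernel truncation of \cite{HRS1} to get coercivity. We then cut off both $K$ and $u$ in frequency. The resulting commutator does not distinguish $f$ from a smooth function, so \eqref{ess} applies to it. The high frequencies of $u$ are estimated directly.

\subsection{Application: quantified mean-field and small inertia limit}
For $\e\ge0$, consider the particle system
\begin{equation}\label{ode}
\e\ddot x_i=-\dot x_i-\frac1N\sum_{j\ne i}\nabla K(x_i-x_j),\qquad i=1,\dots,N,
\end{equation}
with distinct initial positions. Its energy is nonincreasing, so solutions are global and free of collisions. The expected limit as $N\to\infty$ and $\e\to0$ is the aggregation equation
\begin{equation}\label{agg}
\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad u=-\nabla K\star\rho .
\end{equation}

\begin{theorem}\label{thm_app}
Let $\alpha\in(0,d-2)$. Let $\rho$ be a narrowly continuous curve of probability densities that solves \eqref{agg} on $[0,T]$ in the sense of distributions, with $\rho\le R$. For a solution of \eqref{ode}, set $z_i=\dot x_i-u(x_i,t)$ and
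\[
\mh(t):=\frac\e N\sum_{i=1}^N|z_i|^2+\me(\rho_N-\rho)+C_0R^{\frac\alpha d}N^{\frac\alpha d-1}.
\]
Then, with $C$ depending only on $d,\alpha,R$ and $T$,
\[
\sup_{0\le t\le T}\mh(t)+\frac1N\sum_{i=1}^N\int_0^T|z_i|^2\,dt\le C\big(\mh(0)+\e^2\big).
\]
\end{theorem}

\begin{remark}
For $\e=0$ the rate $N^{\alpha/d-1}$ is obtained in \cite{HRS1} under the hypothesis on $u$ recalled above. When $\alpha\ge d/2-1$, that hypothesis requires positive Sobolev regularity of $\rho$. Here boundedness is enough.
\end{remark}

Sections \ref{sec:super} and \ref{sec:sub} contain the proofs of parts (i) and (ii) of Theorem \ref{thm_main}; Theorem \ref{thm_dyn} is also proved in Section \ref{sec:super}. Section \ref{sec:pt} treats point charges and Section \ref{sec:app} the application. A wavelet computation is postponed to Appendix \ref{app}.

\section{Modulated interaction energy estimates: general facts and the case $\alpha\ge d-2$}\label{sec:super}

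Throughout, $A:=\|Du\|_{L^\infty}$, with the operator norm on matrices. A rigid motion is an affine field with skew-symmetric gradient. Fix a smooth radial function $\chi$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and let $\sfP_\eta$ be the Fourier multiplier with symbol $\chi(\eta\xi)$. The spectrum of a function is the support of its Fourier transform. The lemmas of this section hold for all $\alpha\in(0,d)$.

\subsection{The symmetric gradient}
We start with a standard inequality of Korn type.

\begin{lemma}\label{lem_korn}
If $A<\infty$, then $u$ has a continuous representative, and
\begin{equation}\label{mono}
|(u(x)-u(y))\cdot(x-y)|\le A|x-y|^2 .
\end{equation}
For all $x_0\in\R^d$ and $r>0$ there is a rigid motion $\varrho$ with
\begin{equation}\label{growth}
|u(x)-\varrho(x)|\lesssim A\,(r+|x-x_0|)\log(2+|x-x_0|/r).
\end{equation}
Moreover, $\|u-\sfP_\eta u\|_{L^\infty}\lesssim A\eta$.
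\end{lemma}

\begin{proof}
Let $u$ be smooth. Integration along a segment gives \eqref{mono}. After subtracting a rigid motion, $u(0)=0$ and the matrix $(u(e_i)\cdot e_j)$ is symmetric. For $|x|,|y|\le1$,
\[
|u(x)\cdot y+u(y)\cdot x|=|u(x)\cdot x+u(y)\cdot y-(u(x)-u(y))\cdot(x-y)|\le6A .
\]
Taking first $(x,y)=(e_i,e_j)$ and then only $y=e_j$, we get $|u|\lesssim A$ on the unit ball. By scaling, on any ball of radius $r$ the field $u$ is within $CAr$ of a rigid motion. Radial mollifiers fix affine maps, so mollifying $u$ at scale $r$ changes it by at most $CAr$. It follows that the mollifications of a general $u$ are uniformly Cauchy, and the facts just proved pass to the limit.

Let $\varrho_n$ be the rigid motion for $B(x_0,2^nr)$. Then $|\varrho_{n+1}(x)-\varrho_n(x)|\lesssim A(2^nr+|x-x_0|)$. Summing up to the first $n$ with $2^nr>|x-x_0|$ gives \eqref{growth}. The last claim follows from \eqref{growth} with $r=\eta$, since $\sfP_\eta\varrho=\varrho$.
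\end{proof}

By \eqref{mono}, every radial kernel $W$ satisfies
\begin{equation}\label{radial}
|(u(x)-u(y))\cdot\nabla W(x-y)|\le A|x-y|\,|\nabla W(x-y)| .
\end{equation}
So if $A<\infty$, the integrals \eqref{sym} converge whenever $\me(|f|)<\infty$. For test functions they agree with the original definitions, by symmetrization.

\begin{lemma}\label{lem_ext}
If $A<\infty$, then $|\mq_u(f)|\le\mc(u)\me(f)$ holds for all $f\in L^{2d/(2d-\alpha)}$, and for all $f\in L^1$ with $\me(|f|)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{radial} and the Hardy--Littlewood--Sobolev inequality, both forms are continuous on $L^{2d/(2d-\alpha)}$. Test functions of mean zero are dense there, since the exponent exceeds $1$. For the second class, use $f\one_{|f|\le n}$ and dominated convergence.
\end{proof}

\begin{lemma}\label{lem_strain}
For every $u\in L^1_{loc}$ we have $A\lesssim\mc(u)$.
\end{lemma}

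\begin{proof}
The functional $\mc$ is a supremum of continuous seminorms on $L^1_{loc}$. It is unchanged by adding a rigid motion, and by the maps $u\mapsto r^{-1}u(x_0+r\,\cdot)$. In particular, mollification does not increase it, and we may assume that $u$ is smooth. Letting $r\to0$ in $r^{-1}(u(x_0+rx)-u(x_0))$ gives $\mc(Sx)\le\mc(u)$ for $S=Du(x_0)$.

If $S$ is symmetric and $\mc(Sx)=0$, then by Lemma \ref{lem_ext} the kernel $(Sz\cdot z)|z|^{-\alpha-2}$ vanishes, so $S=0$. Being lower semicontinuous, $S\mapsto\mc(Sx)$ thus has a positive minimum on the unit sphere of symmetric matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dyn}]
Let $f=\rho-\bar\rho$ and $K_\delta=(|x|^2+\delta^2)^{-\alpha/2}$. We have $\pa_tf=-\nabla\cdot(fu+\bar\rho(u-\bar u))$ with an integrable flux, and $K_\delta$ is bounded together with its derivatives. Hence
\begin{multline*}
\frac12\intr fK_\delta\star f\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\intr\bar\rho(u-\bar u)\cdot\nabla K_\delta\star f\,dxdt\\
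=\frac12\int_{t_1}^{t_2}\!\!\iint(u(x)-u(y))\cdot\nabla K_\delta(x-y)f(x)f(y)\,dxdydt .
\end{multline*}
By \eqref{radial} and Lemma \ref{lem_strain}, the last integrand is dominated by a multiple of $\mc(u)K(x-y)|f(x)||f(y)|$. So the right side tends to $\int_{t_1}^{t_2}\mq_u(f)\,dt$. The first term on the left converges by dominated convergence, and therefore the second converges too. Lemma \ref{lem_ext} concludes the proof.
\end{proof}

\subsection{Frequency decomposition}
Assume $A<\infty$. Let $\So$ be the space of real Schwartz functions whose spectrum is compact and avoids the origin, and set
\[
\sfB(g,h):=\intr u\cdot\big(\nabla g\,\Lambda^{2s}h+\nabla h\,\Lambda^{2s}g\big)\,dx .
\]
For $f=\Lambda^{2s}g$ we have $2\mq_u(f)=c_K\sfB(g,g)$ and $\me(f)=c_K\hs g^2$. As $\So$ is dense in $L^{2d/(2d-\alpha)}$, Lemma \ref{lem_ext} and polarization show that $2\mc(u)$ is the best constant in
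\begin{equation}\label{bil}
|\sfB(g,h)|\le2\mc(u)\hs g\hs h,\qquad g,h\in\So .
\end{equation}
Write $g_j=(\sfP_{2^{-j}}-\sfP_{2^{1-j}})g$ and $\gamma_j=2^{js}\|g_j\|_{L^2}$, so that $\sum_j\gamma_j^2\simeq\hs g^2$. Define $h_k$ and $\kappa_k$ from $h$ in the same way, and put
\[
\sfB_{jk}:=\intr u\cdot\nabla g_j\,\Lambda^{2s}h_k\,dx,\qquad \sfB_0(g,h):=\sum_{j\le k-4}\sfB_{jk}.
\]

\begin{lemma}\label{lem_LP}
For $g,h\in\So$,
\[
|\sfB(g,h)-\sfB_0(g,h)-\sfB_0(h,g)|\lesssim A\hs g\hs h .
\]
Moreover, $|\sfB_{jk}|\lesssim A2^{(j-k)(1-s)}\gamma_j\kappa_k$ for $j\le k-4$.
\end{lemma}

\begin{proof}
The symmetric matrix
\[
S(\xi,\zeta):=\frac{|\xi|^{2s}+|\zeta|^{2s}}2\,\mathbb I-\frac{|\xi|^{2s}-|\zeta|^{2s}}{2(|\xi|^2-|\zeta|^2)}\,(\xi-\zeta)\otimes(\xi-\zeta)
\]
is smooth for $\xi,\zeta\ne0$ and homogeneous of degree $2s$, and $S(\xi,\zeta)(\xi+\zeta)=|\zeta|^{2s}\xi+|\xi|^{2s}\zeta$. Let $\Theta$ be the bilinear Fourier multiplier with symbol $S$, applied to $(g_j,h_k)$. Then
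\[
\sfB(g_j,h_k)=\intr u\cdot(\nabla\cdot\Theta)\,dx=-\intr Du:\Theta\,dx .
\]
If $|j-k|\le3$, we may cut $S$ off smoothly to $|\xi|\simeq|\zeta|\simeq2^j$. The inverse Fourier transform of the result has norm $O(2^{2js})$ in $L^1(\R^{2d})$. Thus $\|\Theta\|_{L^1}\lesssim\gamma_j\kappa_k$ and $|\sfB(g_j,h_k)|\lesssim A\gamma_j\kappa_k$.

If $j\le k-4$, both products in $\sfB(g_j,h_k)$ have spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$. We may then replace $u$ by $u-\sfP_{2^{4-k}}u$, which is $O(A2^{-k})$. The Cauchy--Schwarz inequality gives the bound on $\sfB_{jk}$, and also
\[
\Big|\intr u\cdot\nabla h_k\,\Lambda^{2s}g_j\,dx\Big|\lesssim A2^{(j-k)s}\gamma_j\kappa_k .
\]
The case $k\le j-4$ is symmetric. We sum by Young's inequality for sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} when $\alpha\ge d-2$]
The lower bound is Lemma \ref{lem_strain}. For $s<1$, the upper bound follows from Lemma \ref{lem_LP}, since the bounds on $\sfB_{jk}$ can be summed. For $s=1$, it follows from the stress tensor identity
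\[
\sfB(g,h)=\intr Du:\big(\nabla g\otimes\nabla h+\nabla h\otimes\nabla g-(\nabla g\cdot\nabla h)\mathbb I\big)\,dx .\qedhere
\]
\end{proof}

\section{Modulated interaction energy estimates: $\alpha\in(0,d-2)$}\label{sec:sub}

In this section $s>1$. By Lemma \ref{lem_strain} we may assume $A<\infty$. A Schwartz function $\varphi$ satisfies $\Lambda^s\varphi=O((1+|x|)^{-d-s})$. By \eqref{growth}, the formula $\langle w,\varphi\rangle=\int u\Lambda^s\varphi\,dx$ therefore defines $w=\Lambda^su$ as a tempered distribution. It vanishes if $u$ is affine. We write $M:=M_2(w)$.

Note that \eqref{bil} now holds for all Schwartz $g,h$. Indeed, $f=\Lambda^{2s}g$ is $O((1+|x|)^{-d-2s})$, so $uf\in L^1$ and $|\nabla K|\star|f|\in L^\infty$. Fubini's theorem gives $2\mq_u(f)=c_K\sfB(g,g)$, and Lemma \ref{lem_ext} applies.

\subsection{Reduction to the form $\sfT$}

\begin{lemma}\label{lem_morrey}
If $w\in L^2_{loc}$, then $M\lesssim\cu w\le\tr w$. If $\mc(u)<\infty$, then $w\in L^2_{loc}$ and $M\lesssim\mc(u)$.
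\end{lemma}

\begin{proof}
By duality, \eqref{def_cu} says that
\begin{equation}\label{cu_dual}
\Big|\int_Q(w\cdot e)\,w\cdot\nabla g\,dx\Big|\le\cu w\|w\cdot e\|_{L^2(Q)}\hs g
\end{equation}
for all test functions $g$. Hence $\cu w\le\tr w$. For a unit vector $e$, let $g=\chi(x/(2d))\,x\cdot e$, so that $\nabla g=e$ on $B(0,2d)$. Then \eqref{cu_dual} with $Q=[-1,1]^d$ gives $\|w\cdot e\|_{L^2(Q)}\lesssim\cu w$. All the quantities are invariant under $u\mapsto r^{-1}u(x_0+r\,\cdot)$, so $M\lesssim\cu w$.

For the second claim it is again enough to treat the unit ball. Subtract a rigid motion so that $|u|\lesssim A(1+|x|)\log(2+|x|)$, and keep the same $g$. With $q=2d/(d-2s+2)$ and $h\in\So$, Sobolev's inequality gives
\[
\Big|\intr u\cdot\nabla h\,\Lambda^{2s}g\,dx\Big|\le\|u\Lambda^{2s}g\|_{L^{q'}}\|\nabla h\|_{L^q}\lesssim A\hs h .
\]
By \eqref{bil} and Lemma \ref{lem_strain}, it follows that $|\int(u\cdot\nabla g)\Lambda^{2s}h\,dx|\lesssim\mc(u)\hs h$. Since $u\cdot\nabla g\in L^2$, this means $\hs{u\cdot\nabla g}\lesssim\mc(u)$. The remainder $u\cdot(e-\nabla g)$ vanishes on $B(0,2)$, so on $B(0,1)$
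\[
|\Lambda^s(u\cdot(e-\nabla g))|\lesssim\int_{|y|\ge2}|u(y)||y|^{-d-s}\,dy\lesssim A .
\]
Adding the two parts, we get $\|w\cdot e\|_{L^2(B(0,1))}\lesssim\mc(u)$.
\end{proof}

Let $\omega_r(x):=r^{-d}(1+|x|/r)^{-d-1}$. Summing over dyadic annuli gives
\begin{equation}\label{omega}
\omega_r\star|w|^2\lesssim M^2r^{2-2s}.
\end{equation}
If $\varphi$ has spectrum in $\{|\xi|\le2/r\}$, then $\varphi=\sfP_{r/3}\varphi$. Consequently
\begin{equation}\label{bern}
|\varphi|\lesssim\omega_r\star|\varphi|\qquad\text{and}\qquad\big\||w||\varphi|\big\|_{L^2}\lesssim Mr^{1-s}\|\varphi\|_{L^2},
\end{equation}
where the second bound follows from the first by Jensen's inequality and \eqref{omega}.

\begin{proposition}\label{prop_red}
If $M<\infty$, then for $g,h\in\So$
\[
|\sfB(g,h)-\sfT(g,h)-\sfT(h,g)|\lesssim(A+M)\hs g\hs h .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem_LP} it suffices to compare $\sfT$ with $\sfB_0$. For $j>k-4$, \eqref{bern} gives
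\[
|\sfT(g_j,h_k)|\le\|\nabla g_j\|_{L^2}\|w\Lambda^sh_k\|_{L^2}\lesssim M2^{(k-j)(s-1)}\gamma_j\kappa_k .
\]
Let $j\le k-4$. On functions with spectrum in $\{2^{k-2}\le|\xi|\le2^{k+2}\}$, the operator $\Lambda^{-s}$ is convolution with $m_k=2^{k(d-s)}m_0(2^k\cdot)$, for a fixed Schwartz function $m_0$. Therefore $\sfB_{jk}=\int w\cdot m_k\star(\nabla g_j\Lambda^{2s}h_k)\,dx$ and $\Lambda^sh_k=m_k\star\Lambda^{2s}h_k$, so
\[
\sfB_{jk}-\sfT(g_j,h_k)=\iint m_k(y)\,w(x)\cdot\big(\nabla g_j(x-y)-\nabla g_j(x)\big)\Lambda^{2s}h_k(x-y)\,dxdy .
\]
By \eqref{bern}, $\|w\cdot(\nabla g_j(\cdot-y)-\nabla g_j)\|_{L^2}\lesssim M2^j|y|\gamma_j$. Since $\int|y||m_k|\,dy\lesssim2^{-k(s+1)}$, the difference is $O(M2^{j-k}\gamma_j\kappa_k)$. Both bounds can be summed.
\end{proof}

\subsection{A stopping time lemma}
By a grid $\md$ we mean a tiling of $\R^d$ by a lattice of half-open cubes of side $2^J$, together with all their dyadic descendants. We adjoin $\R^d$ as a root, whose children are the largest cubes, and write $\md^*=\md\cup\{\R^d\}$. The side of a cube $Q$ is $\ell(Q)$.

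\begin{lemma}\label{lem_stop}
Let $m\ge1$ be the least integer with $2^m\ge(m+1)^{3d}$. Let $F:\md^*\to\R^d$ satisfy $F(\R^d)=0$. Then there are families $\mf_0,\dots,\mf_{m-1}\subset\md$ such that, for all $R\in\md$ and all $a\in\R^d$,
\begin{equation}\label{stop}
|a\cdot F(R)|^2\le(m+1)^2\sum_{i=0}^{m-1}\ \sum_{Q\in\mf_i,\ Q\supseteq R}\big|a\cdot\big(F(Q)-F(\pi_iQ)\big)\big|^2 .
\end{equation}
Here $\pi_iQ$ is the smallest member of $\mf_i\cup\{\R^d\}$ that strictly contains $Q$.
\end{lemma}

The proof counts doublings of a determinant, a device also used in online learning \cite{APS}.

\begin{proof}
We assign a rank $r(Q)\ge1$ to each cube, from the largest cubes downwards, and put $\mf_i=\{Q:r(Q)>i\}$ for all $i\ge0$. Suppose that the cubes strictly containing $Q$ have been ranked. Then the vectors $v_i(Q):=F(Q)-F(\pi_iQ)$ are defined for all $i\ge0$, and so are the matrices
\[
\Sigma_i(Q):=\sum_{P\in\md,\ P\supsetneq Q}\ \sum_{l<r(P)}v_l(P)\otimes v_l(P)+\sum_{l=0}^iv_l(Q)\otimes v_l(Q).
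\]
Let $r(Q)$ be the least $i\ge1$ such that
\begin{equation}\label{test}
v_i(Q)\otimes v_i(Q)\le\Sigma_{i-1}(Q)
\end{equation}
as quadratic forms. We claim that this $i$ exists and is at most $m$. We drop the argument $Q$ from $v_i$ and $\Sigma_i$.

Let $i\ge1$ and $P=\pi_{i-1}Q$. If $P=\pi_iQ$, then $v_i=v_{i-1}$. Otherwise $r(P)=i$ and $\pi_iP=\pi_iQ$, so $v_i-v_{i-1}=v_{r(P)}(P)$, and \eqref{test} holds for this vector at $P$. In both cases $(v_i-v_{i-1})\otimes(v_i-v_{i-1})\le\Sigma_0$. Also $v_0\otimes v_0\le\Sigma_0$, so the triangle inequality gives
\begin{equation}\label{poly}
v_i\otimes v_i\le(i+1)^2\Sigma_0\quad\text{for all }i\ge0,\qquad\text{and hence}\qquad\Sigma_m\le(m+1)^3\Sigma_0 .
\end{equation}
In particular, all $v_i$ lie in the range $V$ of $\Sigma_0$. Suppose that \eqref{test} fails for $i=1,\dots,m$. Then $V\ne\{0\}$. Restricting all matrices to $V$, we have $v_i\cdot\Sigma_{i-1}^{-1}v_i>1$, and so
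\[
\det\Sigma_i=\big(1+v_i\cdot\Sigma_{i-1}^{-1}v_i\big)\det\Sigma_{i-1}>2\det\Sigma_{i-1}.
\]
With \eqref{poly} this yields $2^m<(m+1)^{3d}$, a contradiction. The claim follows.

Thus $\mf_m$ is empty, and $F(R)=v_m(R)$ for every $R$. By \eqref{poly}, $|a\cdot F(R)|^2\le(m+1)^2\,a\cdot\Sigma_0(R)a$, which implies \eqref{stop}.
\end{proof}

For $P\in\mf_i\cup\{\R^d\}$ we shall use two families. The first is $\mb_{i,P}:=\{Q\in\mf_i:\pi_iQ=P\}$; its cubes are pairwise disjoint. The second, $\mt_{i,P}$, consists of those $R\in\md^*$ for which $P$ is the smallest member of $\mf_i\cup\{\R^d\}$ containing $R$. For fixed $i$ the families $\mt_{i,P}$ partition $\md^*$. Moreover,
\begin{equation}\label{corona}
\{R\in\mt_{i,P}:R\cap Q\ne\emptyset\}=\{R\in\md^*:Q\subsetneq R\subseteq P\}\qquad\text{for }Q\in\mb_{i,P}.
\end{equation}

\subsection{Necessity of the trace inequality}
Take a compactly supported orthonormal wavelet basis with sufficiently many derivatives and vanishing moments, depending on $d$; see \cite{Mey}. Normalize its elements $\psi_\lambda$ in $\dot H^s$. They form a Riesz basis of $\dot H^s$: finite sums $g=\sum g_\lambda\psi_\lambda$ are dense, and $\hs g^2\simeq\sum g_\lambda^2$. Choose $x_\lambda\in\supp\psi_\lambda$. Let $|\lambda|\in\Z$ be the usual scale index, shifted by a constant so that
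\begin{equation}\label{diam}
\operatorname{diam}\supp\psi_\lambda<2^{-|\lambda|}/(2d+1).
\end{equation}
A cube of side $2^{-j}$ contains $x_\lambda$ for boundedly many $\lambda$ with $|\lambda|=j$. For $|\lambda|=j$ and $n\le2$,
\begin{equation}\label{wav}
|\nabla^n\psi_\lambda|\lesssim2^{j(\frac d2-s+n)},\qquad|\Lambda^s\psi_\lambda(x)|\lesssim2^{\frac{jd}2}(1+2^j|x-x_\lambda|)^{-2d-3}.
\end{equation}
By density, Sobolev's inequality and Fatou's lemma, it suffices to prove \eqref{def_tr} for finite wavelet sums.

We call $\lambda$ good for a grid if $\supp\psi_\lambda$ lies in the interior of a cube of the grid of side $2^{-|\lambda|}$. This cube is then denoted by $Q_\lambda$. The following is a version of the usual shifted grid argument; compare \cite{Con}.

\begin{lemma}\label{lem_grid}
Any finite set of indices can be divided into at most $2^{2d+1}$ classes so that, for any two classes, there is a grid for which all their members are good.
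\end{lemma}

\begin{proof}
Take $J$ with $|\lambda|\ge-J$ for all the indices. For $t=0,\dots,2d$, let $\md^t$ be the standard grid translated by $\frac{2^Jt}{2d+1}(1,\dots,1)$. Since $2d+1$ is odd, for $j\ge-J$ the sets $\frac{2^Jt}{2d+1}+2^{-j}\Z$ are at mutual distance at least $2^{-j}/(2d+1)$. By \eqref{diam}, each coordinate direction prevents $\lambda$ from being good for at most one $t$. So $\lambda$ is good for all but at most $d$ of the grids. Classify the indices by their set of exceptional $t$. Two classes together exclude at most $2d$ grids.
\end{proof}

For finite wavelet sums $g$ and $h$, define
\[
a_\mu:=\intr w\,\Lambda^s\psi_\mu\,dx\in\R^d,\qquad\Pi(g,h):=\sum_{|\lambda|<|\mu|}g_\lambda h_\mu\,a_\mu\cdot\nabla\psi_\lambda(x_\mu).
\]

\begin{lemma}\label{lem_wav}
Let $M<\infty$. Then $|\sfT(g,h)-\Pi(g,h)|\lesssim M\hs g\hs h$. For every cube $Q$ of side $2^{-j}$,
\begin{equation}\label{pack}
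\sum_{|\mu|\ge j,\ x_\mu\in Q}|a_\mu|^2\lesssim M^2\ell(Q)^{d-2s+2}.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app}. We can now recover $\sfT$ from its symmetric part.

\begin{proposition}\label{prop_nec}
Suppose that $M<\infty$ and $|\sfT(g,h)+\sfT(h,g)|\le\Gamma\hs g\hs h$ for all $g,h\in\So$. Then $\tr w\lesssim\Gamma+M$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one grid.} If $g$ is a finite wavelet sum, its Littlewood--Paley pieces $g_j$ lie in $\So$ and $\sum_j\gamma_j<\infty$. By \eqref{bern}, $\sum_jw\cdot\nabla g_j$ converges to $w\cdot\nabla g$ in $L^2$. So the hypothesis extends to finite wavelet sums, and Lemma \ref{lem_wav} gives
\begin{equation}\label{Pi_sym}
|\Pi(g,h)+\Pi(h,g)|\lesssim(\Gamma+M)\hs g\hs h .
\end{equation}
By Lemma \ref{lem_wav} and duality, we need the same bound for $\Pi(g,h)$ alone. By Lemma \ref{lem_grid} and bilinearity, we may assume that all indices of $g$ and $h$ are good for one grid $\md$. From now on $\mu$ runs over the finitely many indices of $h$. Put
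\[
g^R:=\sum_{Q_\lambda=R}g_\lambda\psi_\lambda,\qquad\gamma_R^2:=\sum_{Q_\lambda=R}g_\lambda^2,\qquad F_Q(x):=\sum_{R\supsetneq Q}\nabla g^R(x),\qquad\nu(Q):=\sum_{Q_\mu\subseteq Q}|a_\mu|^2 .
\]
Since $g^R$ is supported in $R$, we have $\Pi(g,h)=\sum_\mu h_\mu\,a_\mu\cdot F_{Q_\mu}(x_\mu)$. It remains to prove
\begin{equation}\label{goal}
\sum_\mu|a_\mu\cdot F_{Q_\mu}(x_\mu)|^2\lesssim(\Gamma+M)^2\sum_R\gamma_R^2 .
\end{equation}

\emph{Step 2: stopping cubes.} Let $F(Q)$ be the value of $F_Q$ at the center of $Q$, and let $o_Q$ be the oscillation of $F_Q$ on $Q$. Both are zero at the root. By \eqref{wav},
\[
o_Q\lesssim\sum_{R\in\md,\ R\supsetneq Q}\frac{\ell(Q)}{\ell(R)}\,\ell(R)^{s-1-\frac d2}\gamma_R .
\]
The sum of $\nu(Q)$ over disjoint subcubes of $R$ is at most $\nu(R)$. So the Cauchy--Schwarz inequality and \eqref{pack} give
\begin{equation}\label{osc}
\sum_Qo_Q^2\,\nu(Q)\lesssim\sum_{R\in\md}\ell(R)^{2s-2-d}\gamma_R^2\sum_{Q\subsetneq R}\frac{\ell(Q)}{\ell(R)}\nu(Q)\lesssim M^2\sum_R\gamma_R^2 .
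\end{equation}
Apply Lemma \ref{lem_stop} to $F$, and set $g^{i,P}:=\sum_{R\in\mt_{i,P}}g^R$. For $Q\in\mb_{i,P}$, \eqref{corona} shows that $\nabla g^{i,P}=F_Q-F_P$ on $Q$. Hence
\[
|F(Q)-F(P)-\nabla g^{i,P}(x)|\le o_Q+o_P\qquad\text{for }x\in Q .
\]
Let $I_{i,P}$ be the set of $\mu$ such that $Q_\mu$ lies in a cube of $\mb_{i,P}$. In \eqref{goal}, replace $F_{Q_\mu}(x_\mu)$ by $F(Q_\mu)$ and use \eqref{stop} with $R=Q_\mu$ and $a=a_\mu$. Since $\sum_{Q\in\mb_{i,P}}\nu(Q)\le\nu(P)$, we obtain
\begin{equation}\label{split}
\sum_\mu|a_\mu\cdot F_{Q_\mu}(x_\mu)|^2\lesssim\sum_{i<m}\sum_P\sfI_{i,P}+\sum_Qo_Q^2\,\nu(Q),\qquad\sfI_{i,P}:=\sum_{\mu\in I_{i,P}}|a_\mu\cdot\nabla g^{i,P}(x_\mu)|^2 .
\end{equation}

\emph{Step 3: one block.} Define
\[
h^{i,P}:=\sum_{\mu\in I_{i,P}}\big(a_\mu\cdot\nabla g^{i,P}(x_\mu)\big)\psi_\mu,\qquad\text{so that}\quad\hs{h^{i,P}}^2\simeq\sfI_{i,P}.
\]
If $\lambda$ is an index of $g^{i,P}$ and $\mu\in I_{i,P}$, then by \eqref{corona} either $Q_\lambda\cap Q_\mu=\emptyset$ or $Q_\lambda\supsetneq Q_\mu$. Therefore
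\[
\Pi(g^{i,P},h^{i,P})=\sfI_{i,P}\qquad\text{and}\qquad\Pi(h^{i,P},g^{i,P})=0 .
\]
Now \eqref{Pi_sym} gives $\sfI_{i,P}\lesssim(\Gamma+M)^2\sum_{R\in\mt_{i,P}}\gamma_R^2$. We sum over $P$ and over the $m$ values of $i$. With \eqref{osc} and \eqref{split}, this proves \eqref{goal}.
\end{proof}

\subsection{Testing on cubes}

\begin{proposition}\label{prop_test}
If $w\in L^2_{loc}$, then $\tr w\lesssim\cu w$.
\end{proposition}

\begin{proof}
Recall that $M\lesssim\cu w$. By Lemma \ref{lem_grid}, it suffices to bound $\int\varphi\,w\cdot\nabla g\,dx$ when $\varphi\in L^2$ and $g$ is a finite sum of wavelets that are good for a grid $\md$.

For $Q\in\md$, let $E_Q$ be the orthogonal projection of $L^2(\R^d)$ onto $\{\one_Q\,w\cdot e:e\in\R^d\}$, and let $E_{\R^d}=0$. Choose vectors $F(Q)$ with $E_Q\varphi=\one_Q\,w\cdot F(Q)$ and $F(\R^d)=0$. The range of $E_R$ lies in the sum of the ranges for the children of $R$. So the operators
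\[
\Delta_R:=\sum_{Q\text{ child of }R}E_Q-E_R,\qquad R\in\md^*,
\]
are mutually orthogonal projections, and the projections $E_k:=\sum_{\ell(Q)=2^{-k}}E_Q$ increase with $k$.

Let $g^j=\sum_{|\lambda|=j}g_\lambda\psi_\lambda$. For $k\ge j$, compare $\nabla g^j$ with a constant on each cube of side $2^{-k}$. By \eqref{wav} and the definition of $M$,
\[
\|(1-E_k)(w\cdot\nabla g^j)\|_{L^2}^2\lesssim2^{-2k}\sum_{\ell(R)=2^{-j}}\|\nabla^2g^j\|_{L^\infty(R)}^2\int_R|w|^2\,dx\lesssim M^22^{2(j-k)}\hs{g^j}^2 .
\]
It follows that
\[
\sum_j\Big|\intr(\varphi-E_j\varphi)\,w\cdot\nabla g^j\,dx\Big|\lesssim M\sum_{k\ge j}2^{j-k}\|(E_{k+1}-E_k)\varphi\|_{L^2}\hs{g^j}\lesssim M\|\varphi\|_{L^2}\hs g .
\]
The remaining part is
\[
\sum_j\intr E_j\varphi\;w\cdot\nabla g^j\,dx=\sum_\lambda g_\lambda\,b_\lambda\cdot F(Q_\lambda),\qquad b_\lambda:=\intr(w\cdot\nabla\psi_\lambda)\,w\,dx .
\]
Testing \eqref{cu_dual} with sums of wavelets supported in $Q$ gives $\sum_{Q_\lambda\subseteq Q}|b_\lambda\cdot e|^2\lesssim\cu w^2\|w\cdot e\|_{L^2(Q)}^2$ for all $e$. Hence, by Lemma \ref{lem_stop},
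\[
\sum_\lambda|b_\lambda\cdot F(Q_\lambda)|^2\lesssim\cu w^2\sum_{i<m}\sum_P\sum_{Q\in\mb_{i,P}}\|E_Q\varphi-E_P\varphi\|_{L^2(Q)}^2 .
\]
By \eqref{corona}, $E_Q\varphi-E_P\varphi=\sum_{R\in\mt_{i,P}}\Delta_R\varphi$ on each $Q\in\mb_{i,P}$. So the innermost sum is at most $\sum_{R\in\mt_{i,P}}\|\Delta_R\varphi\|_{L^2}^2$, and the triple sum is at most $m\|\varphi\|_{L^2}^2$. The Cauchy--Schwarz inequality in $\lambda$ completes the proof.
\end{proof}

The last step is an instance of the matrix Carleson embedding theorem of Culiuc and Treil \cite{CT}, who proved it by a Bellman function method.

\begin{proof}[Proof of Theorem \ref{thm_main} when $\alpha<d-2$]
Lemma \ref{lem_morrey} and Proposition \ref{prop_test} give $\tr w\simeq\cu w$. Lemma \ref{lem_morrey} and Proposition \ref{prop_red} give $\mc(u)\lesssim A+\tr w$. Conversely, $A+M\lesssim\mc(u)$ by Lemmas \ref{lem_strain} and \ref{lem_morrey}. By \eqref{bil} and Proposition \ref{prop_red}, we may then apply Proposition \ref{prop_nec} with $\Gamma\lesssim\mc(u)$. This gives $\tr w\lesssim\mc(u)$.
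\end{proof}

\subsection{The fields of Remark \ref{rmk_dir}}\label{ssec_ex}
Here $x''\in\R^n$ with $n=2s-2$, and $w$ is $\Phi(x'')e_1$ or $\Phi(x'')e_d$, where $0\ne\Phi=\Lambda^s\phi\in L^2(\R^n)$. Since $\int_{\R^n}|\xi|^{-2s}d\xi''=c|\xi'|^{-2}$, the Cauchy--Schwarz inequality in $\xi''$ gives $\sup_{x''}\|\pa_1g(\cdot,x'')\|_{L^2}\lesssim\hs g$. Thus $\tr{\Phi e_1}\lesssim\|\Phi\|_{L^2(\R^n)}$.

Suppose that $\tr{\Phi e_d}<\infty$. Testing with $\chi(x'/L)G(x'')$ and letting $L\to\infty$, we find $\|\Phi\,\pa_dG\|_{L^2(\R^n)}\le C\|G\|_{\dot H^s(\R^n)}$ for all Schwartz $G$. Choose $G_0$ with spectrum in $\{1<|\xi''|<2\}$ and $\pa_dG_0(0)=1$, and let $G=\frac1l\sum_{j=1}^l2^jG_0(2^{-j}\cdot)$. As $l\to\infty$, we have $\|G\|_{\dot H^s(\R^n)}=cl^{-1/2}\to0$, while $\pa_dG\to1$ pointwise. By Fatou's lemma $\Phi=0$, a contradiction.

\section{Modulated interaction energy estimates: point charges}\label{sec:pt}

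\subsection{Proof of the estimates in Theorem \ref{thm_pt}}
By a dilation we may assume $\|\rho\|_{L^\infty}=1$. Let $\sigma=\rho_N+\rho$. Fix $\eta>0$, and let $Q$ run over a lattice tiling of $\R^d$ by cubes of side $\eta$. Following \cite{HRS1}, we split $K=K'+K''$, where
\[
K'(x)=\frac2{\Gamma(\alpha/2)}\int_\eta^\infty t^{-\alpha}e^{-|x|^2/t^2}\frac{dt}t
\]
and $K''$ is the same integral over $(0,\eta)$. The next lemma is a version of the coercivity estimate of \cite{HRS1}.

\begin{lemma}\label{lem_coer}
For a suitable $C_1=C_1(d,\alpha)$, the quantity $H:=\me(f)+C_1(\eta^{-\alpha}/N+\eta^{2s})$ satisfies
\[
\iint K'\,dfdf+\int_{|\xi|\le10/\eta}\frac{|\hat f|^2}{|\xi|^{2s}}\,d\xi+\eta^{-\alpha}\sum_Q\sigma(Q)^2+\iint_{x\ne y}\frac{K(x-y)\,d\sigma d\sigma}{(1+|x-y|/\eta)^{d+1}}+\frac{\eta^{-\alpha}}N\lesssim H ,
\]
and each term on the left is nonnegative.
\end{lemma}

\begin{proof}
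We have
\[
\me(f)=\iint K'\,dfdf+\iint_{x\ne y}K''\,d\sigma d\sigma-\frac{K'(0)}N-4\intr K''\star\rho\,d\rho_N ,
\]
with $K'(0)\lesssim\eta^{-\alpha}$ and $\|K''\|_{L^1}\lesssim\eta^{2s}$. So $H$ dominates the sum of $\eta^{-\alpha}/N$ and the first two terms on the right. The Fourier transform of $K'$ is positive, and it is $\gtrsim|\xi|^{-2s}$ for $|\xi|\le10/\eta$. Also $K''\ge0$, and $K''\gtrsim K\gtrsim\eta^{-\alpha}$ for $|x|\le\sqrt d\,\eta$. Since $\sigma\otimes\sigma$ gives mass $1/N$ to the diagonal, this bounds the third term of the lemma, as well as the part $|x-y|\le\eta$ of the fourth. The rest of the fourth term is bounded by a multiple of the third, by Young's inequality on the lattice.
\end{proof}

We may assume $\mc(u)<\infty$. Put $K_1=\sfP_\eta K$, $K_2=K-K_1$, $u_1=\sfP_\eta u$, $v=u-u_1$ and $h=K_1\star f$. By Lemma \ref{lem_coer}, $\hs h^2\lesssim H$.

\begin{proposition}\label{prop_pt}
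We have $\displaystyle\Big|\mq_u(f)-\intr v\cdot\nabla h\,df\Big|\lesssim\mc(u)H$.
\end{proposition}

\begin{proof}
The kernel $K_2$ is radial, and $|x||\nabla K_2(x)|\lesssim K(x)(1+|x|/\eta)^{-d-1}$. Indeed, by scaling we may take $\eta=1$. Then $K_1$ is smooth, and $\nabla K_2$ decays rapidly because $\hat K_2$ is a smooth symbol. By \eqref{radial} and Lemma \ref{lem_coer}, $K_2$ contributes $O(AH)$ to $\mq_u(f)$. The contribution of $K_1$ is
\[
\intr v\cdot\nabla h\,df+\iint b\,dfdf,\qquad b(x,y):=\frac12(u_1(x)-u_1(y))\cdot\nabla K_1(x-y).
\]
As $u_1$ is an integral of translates of $u$, we have $\mc(u_1)\lesssim\mc(u)$ and $\|Du_1\|_{L^\infty}\lesssim A$. The function $b$ is bounded by \eqref{radial}, and in each variable its spectrum lies in $\{|\xi|\le4/\eta\}$. We may therefore replace $f$ by $\tilde f=\sfP_{\eta/5}f\in L^1\cap L^\infty$ in $\iint b\,dfdf$. Writing $K_1=K-K_2$ and using Lemma \ref{lem_ext} and \eqref{radial}, we get
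\[
\Big|\iint b\,dfdf\Big|\lesssim\mc(u)\me(\tilde f)+A\eta^{2s}\|\tilde f\|_{L^2}^2\lesssim\mc(u)\int_{|\xi|\le10/\eta}\frac{|\hat f|^2}{|\xi|^{2s}}\,d\xi\lesssim\mc(u)H .\qedhere
\]
\end{proof}

It remains to estimate $\sfI:=\int|v||\nabla h|\,d\sigma$. Let $V=\sum_Q\one_Q\sup_Q|v|$ and $Y=\omega_\eta\star|\nabla h|$. By \eqref{bern}, $\sup_Q|\nabla h|\lesssim\inf_QY$. The Cauchy--Schwarz inequality and Lemma \ref{lem_coer} give
\begin{equation}\label{I}
\sfI\lesssim\Big(\sum_Q\sigma(Q)^2\Big)^{1/2}\eta^{-d/2}\|VY\|_{L^2}\lesssim\eta^{-s}H^{1/2}\|VY\|_{L^2}.
\end{equation}

\noindent$\diamond$ (Case (i)) Take $\eta=N^{-1/d}$, so that $H=\me(f)+2C_1N^{\alpha/d-1}$. This is positive by Lemma \ref{lem_coer}, for every $\alpha$. We have $V\lesssim A\eta$. Since $s\le1$, also $\|Y\|_{L^2}\lesssim\|\nabla h\|_{L^2}\lesssim\eta^{s-1}H^{1/2}$. Thus $\sfI\lesssim AH$, and Theorem \ref{thm_main}(i) concludes.

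\medskip
\noindent$\diamond$ (Case (ii)) Take the same $\eta$. We have $v=G\star w$, where $\hat G=(1-\chi(\eta\xi))|\xi|^{-s}$. As for $K_2$, we have $|G(x)|\lesssim|x|^{s-d}(1+|x|/\eta)^{-2d-2}$. The condition $p>d/s$ means $(d-s)p'<d$, so H\"older's inequality gives
\[
|v|\le\|G\,\omega_\eta^{-1/p}\|_{L^{p'}}\,(\omega_\eta\star|w|^p)^{1/p}\lesssim\eta^s(\omega_\eta\star|w|^p)^{1/p}.
\]
The right side varies by a bounded factor on each $Q$, so the same bound holds for $V$. Integrating over balls, we get $M_p(V)\lesssim\eta^sM_p(w)$. Since $p>d/s>2$, Minkowski's inequality and \eqref{FP} yield
\[
\|VY\|_{L^2}\lesssim\sup_y\|V\,\nabla h(\cdot-y)\|_{L^2}\lesssim\eta^sM_p(w)H^{1/2}.
\]
Thus $\sfI\lesssim M_p(w)H$ by \eqref{I}, and \eqref{sandwich} concludes.

\medskip
\noindent$\diamond$ (Case (iii)) Let $W(x)=\int_\eta^\infty t^{-\alpha-2}e^{-|x|^2/t^2}dt/t$. Then $0\le W\lesssim|x|^{-\alpha-2}$ and $0\le\hat W\lesssim\eta^{-2}\widehat{K'}$. Moreover, $\hat W\gtrsim|\xi|^{2-2s}$ on the spectrum of $h$. Write $|\nabla h|=n\cdot\nabla h$ with $|n(x)|\le1$. By Plancherel's theorem,
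\[
\Big(\intr|\nabla h|\,d\sigma\Big)^2\lesssim\hs h^2\iint W(x-y)\,n(x)\cdot n(y)\,d\sigma d\sigma\lesssim H\iint W\,d\sigma d\sigma .
\]
Since $\sigma=f+2\rho$ and $\alpha+2<d$,
\[
\iint W\,d\sigma d\sigma\le2\iint W\,dfdf+8\iint W\,d\rho d\rho\lesssim\eta^{-2}H+1 .
\]
With $|v|\lesssim A\eta$, this gives $\sfI\lesssim A(H+\eta^2)$. Take $\eta=N^{-1/(\alpha+2)}$. Then $\eta^{2s}\le\eta^2=\eta^{-\alpha}/N\lesssim H$, and (iii) follows. In all three cases we may take $C_0=2C_1$. \qed

\subsection{Proof of the sharpness in Theorem \ref{thm_pt}}
Let $s>1$ and $\Omega=(0,1)^d$. We place a small bump of $u$ at each particle of a configuration with very low energy.

\emph{The configuration.} By the theorem of Seymour and Zaslavsky \cite{SZ}, there is a finite set $Z\subset\Omega$ such that $\zeta=\frac1{\#Z}\sum_{z\in Z}\delta_z-\one_\Omega$ annihilates all polynomials of degree at most $d$. For a large integer $1/\eta$, let the $x_i$ be the points of $\Omega\cap\eta(Z+\Z^d)$. Then $N=\#Z\,\eta^{-d}$, and $f_0:=\rho_N-\one_\Omega$ is a sum of $\eta^{-d}$ rescaled copies of $\zeta$, each with weight $\eta^d$. Fix $r_0$ so small that the balls $B(z,2r_0)$, $z\in Z$, are disjoint and lie in $\Omega$, and let $B_i=B(x_i,r_0\eta)$. By Taylor's formula, $K\star\zeta$ and its gradient are $O(|x|^{-d-1})$ at infinity. Summing over the copies gives
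\begin{equation}\label{f0}
|\me(f_0)|\lesssim\eta^{2s},\qquad|\nabla K\star f_0(x)|\lesssim\eta^{2s-1}\Big(\frac\eta{|x-x_i|}\Big)^{\alpha+1}\quad\text{for }x\in B_i .
\end{equation}
The function $\pa_1K\star\one_\Omega$ is positive in $\Omega$ for $x_1<1/2$ and negative for $x_1>1/2$. So we can fix $\varphi\in C_c^\infty(\Omega)$ with $\int\varphi\,dx=0$, $|\varphi|\le1$ and $c_\varphi:=\int_\Omega\pa_1K\star\varphi\,dx\ne0$.

\emph{The field.} Let $\phi\in C_c^\infty(B(0,r_0/2))$ satisfy $0\le\phi\le1=\phi(0)$, and let
\[
u(x)=\delta\sum_{i=1}^N\phi\Big(\frac{x-x_i}\eta\Big)e_1,\qquad\delta>0 .
\]
For $\eta^s\le\theta\le1$, the probability densities $\one_\Omega\mp\theta\varphi$ are bounded by $2$ and give $f=f_0\pm\theta\varphi$. By \eqref{f0} and $\alpha+1<d$,
\[
\frac{\mq_u(f_0+\theta\varphi)-\mq_u(f_0-\theta\varphi)}{2\theta}=\intr u\cdot\nabla K\star\varphi\,df_0+\intr\varphi\,u\cdot\nabla K\star f_0\,dx=\delta\big(c_\varphi+O(r_0^d)+O(\eta)\big),
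\]
uniformly in $\phi$. After decreasing $r_0$, this has size $\gtrsim\delta$ for small $\eta$. On the other hand, $\me(f_0+\theta\varphi)+\me(f_0-\theta\varphi)\lesssim\theta^2$. We conclude that
\begin{equation}\label{obstr}
\text{if }\ |\mq_u(f)|\le C_*\big(\me(f)+\theta^2\big)\ \text{ for both }f=f_0\pm\theta\varphi,\quad\text{then}\quad\delta\lesssim C_*\theta .
\end{equation}
Outside $B(0,r_0)$ we have $|\Lambda^s\phi(y)|\lesssim\|\phi\|_{L^1}(1+|y|)^{-d-s}$. Therefore
\begin{equation}\label{wbump}
|\Lambda^su|\lesssim\sum_iw_i+\delta\eta^{-s}\|\phi\|_{L^1}(1+|x|)^{-d-s},\qquad w_i:=\delta\eta^{-s}\one_{B_i}\Big|(\Lambda^s\phi)\Big(\frac{\cdot-x_i}\eta\Big)\Big| .
\end{equation}
In both cases below $\delta\eta^{-s}\|\phi\|_{L^1}\lesssim1$, so the last term is bounded in $L^{d/(s-1)}$. Fix one function $\phi_0$ with the properties required of $\phi$.

\medskip
\noindent$\diamond$ (Case (ii)) By H\"older's inequality it suffices to consider $p=d/s$. Let $\tau>0$ and $\phi=\frac1n\sum_{l=1}^n\phi_0(b^l\,\cdot)$. As $b\to\infty$, we have $\|\phi\|_{L^1}\to0$ and $\|\Lambda^s\phi\|_{L^p}\to n^{1/p-1}\|\Lambda^s\phi_0\|_{L^p}$, since the terms concentrate at separated scales. Fix $n$ and $b$ so that both norms are at most $\tau$, and take $\delta=\eta^s/\tau$. Then $\|\nabla u\|_{L^\infty}\to0$ as $\eta\to0$.

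Consider $M_p(\sum_iw_i)$. The function $\sum_iw_i$ is bounded independently of $\eta$, so balls of radius $r\le\eta$ contribute $o(1)$. Since $\|w_i\|_{L^p}^p\le\eta^d$, larger balls contribute at most $Cr^{s-1}\min(1,r^{-s})\le C$. Thus $\|Du\|_{L^\infty}+M_p(\Lambda^su)\lesssim1$ for small $\eta$, with a constant independent of $\tau$. If the estimate in (ii) held, \eqref{obstr} would apply with $\theta$ a fixed multiple of $\eta^s$ and $C_*$ independent of $\tau$. This would bound $1/\tau$, which is absurd.

\medskip
\noindent$\diamond$ (Case (iii)) Take $\delta=\eta^{d/(\alpha+2)}\simeq N^{-1/(\alpha+2)}$ and $\phi=\phi_0(\eta\,\cdot/\delta)$. Then $\delta\le\eta$ and $\|\nabla u\|_{L^\infty}\lesssim1$. We have $\delta\eta^{-s}\|\phi\|_{L^1}\lesssim\delta^{d+1}\eta^{-d-s}\le1$, because $d(d+1)\ge(d+s)(d+2-2s)$. By scaling,
\[
\|w_i\|_{L^{d/(s-1)}}\lesssim1,\qquad\|w_i\|_{L^2}^2\lesssim\delta^{\alpha+2}=\eta^d .
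\]
For a test function $g$, put $G=|\Lambda^sg|$ and $I(x)=|x|^{s-1-d}$. Then $|\nabla g|\lesssim I\star G$, and convolution with $I$ maps $L^2$ to $L^q$ with $q=2d/(d-2s+2)>2$. On $B_i$ we have $I\star G\lesssim I\star(\one_{2B_i}G)+\inf_{B_i}I\star G$. Hence
\[
\sum_i\intr w_i^2|\nabla g|^2\,dx\lesssim\sum_i\|G\|_{L^2(2B_i)}^2+\int_\Omega(I\star G)^2\,dx\lesssim\hs g^2 .
\]
By \eqref{wbump} and Theorem \ref{thm_main}, $\mc(u)\lesssim1$. Finally $\eta^s=o(\delta)$, since $s(\alpha+2)-d=\alpha(s-1)>0$. An estimate with error $o(N^{-2/(\alpha+2)})$ would thus allow $\theta=o(\delta)$ in \eqref{obstr} with $C_*$ fixed, a contradiction. \qed

\section{Application: Quantified asymptotic analysis}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm_app}]
Since $\alpha+2<d$, each of $K,\nabla K,\nabla^2K$ is the sum of a bounded uniformly continuous function and a function of arbitrarily small $L^1$ norm. Hence $K\star\rho$, $u$ and $\nabla u$ are continuous in $(x,t)$ and bounded in terms of $R$. The same then holds for $\pa_tK\star\rho=-\nabla K\star(\rho u)$ and $\pa_tu=\nabla^2K\star(\rho u)$, and so for $a:=\pa_tu+u\cdot\nabla u$. Moreover, $\Lambda^su=-c_K\nabla\Lambda^{-s}\rho$, so that $\|\Lambda^su\|_{L^{d/(s-1)}}\lesssim\|\rho\|_{L^{d/(2s-2)}}\le C$. With $f=\rho_N-\rho$, Theorem \ref{thm_pt}(ii) gives
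\begin{equation}\label{QH}
|\mq_u(f)|+\frac\e N\sum_i|z_i|^2\le C\mh .
\end{equation}

The rest is the usual modulated energy computation; compare \cite{CC,CJ,Ser}. Let
\[
F_i:=\frac1N\sum_{j\ne i}\nabla K(x_i-x_j)-\nabla K\star\rho(x_i).
\]
Expanding $\me(f)$ and $\mq_u(f)$, we find
\[
\frac d{dt}\me(f)=\frac2N\sum_i\dot x_i\cdot F_i-2\intr\rho u\cdot\nabla K\star f\,dx=2\mq_u(f)+\frac2N\sum_iz_i\cdot F_i .
\]
By \eqref{ode},
\[
\e\dot z_i=-z_i-F_i-\e\,a(x_i)-\e\,(z_i\cdot\nabla)u(x_i).
\]
The terms with $F_i$ cancel in the derivative of $\mh$. Using \eqref{QH} and Young's inequality, we obtain
\[
\frac{d\mh}{dt}=2\mq_u(f)-\frac2N\sum_i\Big(|z_i|^2+\e\,z_i\cdot a(x_i)+\e\,z_i\cdot Du(x_i)z_i\Big)\le C\mh+C\e^2-\frac1N\sum_i|z_i|^2 .
\]
Gr\"onwall's lemma completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem_wav}}\label{app}

Let $g^j=\sum_{|\lambda|=j}g_\lambda\psi_\lambda$ and $h^k=\sum_{|\mu|=k}h_\mu\psi_\mu$. In this appendix, $\gamma_j$ and $\kappa_k$ denote the $\ell^2$ norms of their coefficients. Set
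\[
G_j:=2^{j(1-s)}\Big(\sum_{|\lambda|=j}g_\lambda^2\,\omega_{2^{-j}}(\cdot-x_\lambda)\Big)^{1/2},\qquad H_k:=2^{-\frac{kd}2}\sum_{|\mu|=k}|h_\mu|\,\omega_{2^{-k}}(\cdot-x_\mu).
\]
The Cauchy--Schwarz inequality gives $H_k^2\lesssim\sum_{|\mu|=k}h_\mu^2\,\omega_{2^{-k}}(\cdot-x_\mu)$. By \eqref{omega},
\[
\|wG_j\|_{L^2}\lesssim M\gamma_j,\qquad\|H_k\|_{L^2}\lesssim\kappa_k,\qquad\|wH_k\|_{L^2}\lesssim M2^{k(s-1)}\kappa_k .
\]
If $j\ge k$, then $\Pi(g^j,h^k)=0$. Since $|\Lambda^sh^k|\lesssim H_k$ by \eqref{wav},
\[
|\sfT(g^j,h^k)|\lesssim\|\nabla g^j\|_{L^2}\|wH_k\|_{L^2}\lesssim M2^{(k-j)(s-1)}\gamma_j\kappa_k .
\]
If $j<k$, then
\[
\sfT(g^j,h^k)-\Pi(g^j,h^k)=\sum_{|\mu|=k}h_\mu\intr w(x)\cdot\big(\nabla g^j(x)-\nabla g^j(x_\mu)\big)\Lambda^s\psi_\mu(x)\,dx .
\]
For all $x$ and $z$ we have $|\nabla^2g^j(z)|\lesssim2^jG_j(z)\le2^j(1+2^j|x-z|)^{d+1}G_j(x)$. Hence
\[
|\nabla g^j(x)-\nabla g^j(x_\mu)|\lesssim2^{j-k}(1+2^k|x-x_\mu|)^{d+2}G_j(x).
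\]
By \eqref{wav}, the difference above is at most $C2^{j-k}\int|w|G_jH_k\,dx\lesssim M2^{j-k}\gamma_j\kappa_k$. Summing over $j$ and $k$ proves the first claim.

For \eqref{pack}, split $w=w\one_{3Q}+w\one_{(3Q)^c}$, and accordingly $a_\mu=a_\mu'+a_\mu''$. The functions $\Lambda^s\psi_\mu$ form a Riesz basis of $L^2$, so
\[
\sum_\mu|a_\mu'|^2\lesssim\int_{3Q}|w|^2\,dx\lesssim M^2\ell(Q)^{d-2s+2}.
\]
Let $|\mu|=k\ge j$ and $x_\mu\in Q$. For $x\notin3Q$, \eqref{wav} gives $|\Lambda^s\psi_\mu(x)|\lesssim2^{(j-k)(\frac d2+1)}2^{-\frac{jd}2}\omega_{2^{-j}}(x-x_\mu)$. By \eqref{omega},
\[
|a_\mu''|^2\lesssim2^{(j-k)(d+2)}M^2\ell(Q)^{d-2s+2}.
\]
There are $O(2^{(k-j)d})$ such $\mu$ for each $k$, so summing over $k\ge j$ proves \eqref{pack}. \qed

\end{document}
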